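\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\RDF}{R_{\mathrm{DF}}}

\begin{document}

\title{Multilevel Coding for Compute-and-Forward Beyond the Random Linear Coding Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multilevel compute-and-forward scheme of Hern and Narayanan, in which two nodes use cosets of one binary linear code on every level and a relay decodes a linear function of the codewords. The best rate known for this scheme is that of random linear codes under simultaneous decoding. We show that this rate is the exact threshold of the random ensemble, but that it is not the capacity of the scheme. We give a multi-letter formula for the capacity, two single-letter conditions under which the known rates are strictly exceeded, and two under which no linear code exceeds them. For QPSK with gains of equal magnitude at high SNR, these results determine the largest rate achievable without knowledge of the phase. They also determine the capacity at every phase offset outside a shrinking window around $\pi/6$ and its symmetric images. In part of that window the random coding rate is strictly exceeded. On general channels the gain can approach one bit per level.
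\end{abstract}

\section{Introduction}
In compute-and-forward, also called physical layer network coding, a relay recovers a function of several simultaneously transmitted messages without having to recover the messages themselves \cite{wilson}, \cite{nazer}. The standard example is the two-way relay channel. There, nodes A and B exchange data through a relay, and each node cancels its own message from the function which the relay broadcasts.

If the transmitters do not know the channel gains, the relay should be free to choose the function. Hern and Narayanan \cite{HN} arranged this by placing a coset of one binary linear code on each of the $\ell$ levels of both nodes. Their Theorem~1 gives an achievable rate for a fixed function, and their Theorem~2 gives a rate achievable over a finite set of gains. The best rate we know of for this scheme, denoted $R_f^*$ below, follows from the simultaneous decoding region of Lim, Feng, Pastore, Nazer and Gastpar \cite{lim}. It includes the decode-and-forward rate and the rate of \cite{HN}, once the latter is corrected for $\ell\ge3$. Sen, Lim and Kim \cite{sen} proved that, for two users and a combination matched to the channel, no decoder improves on that region for the random ensemble. For two users and additive noise, Reed--Muller codes attain the corresponding decode-and-forward region \cite{RM}. These results leave open whether some other linear code does better.

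The closest work on that question concerns the source coding problem of K\"orner and Marton \cite{KM}. Ahlswede and Han \cite{AH} proposed decoding auxiliary descriptions of both sources first and the sum afterwards, and Nair and Wang \cite{NW} gave converse results. Kakishima and Watanabe found numerically that the Slepian--Wolf sum rate can be improved by taking XORs of adjacent bits as the descriptions (see \cite{TW}). Tsujino and Watanabe \cite{TW} then determined exactly when multi-letter Ahlswede--Han coding improves on that sum rate. Their setting, a pair of bits without decoder side information, corresponds here to $\ell=1$ and a channel which adds noise modulo two. Our two-stage decoder is a linear form of the Ahlswede--Han decoder, and the repetition code in Theorem~2(a) plays the role of these XORs. The broader observation that poor single-user codes can be useful in networks appears in \cite{bennatan}.

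In this paper we study the largest rate $C_f$ achievable in the scheme of \cite{HN} by any linear code, for any $\ell$ and any memoryless channel. Theorem~1 expresses $C_f$ as a supremum over inner codes, and Theorem~3 does the same for an arbitrary set of channels. Theorem~2 gives single-letter conditions under which a repetition code beats the decode-and-forward rate and a single parity check beats the compute-and-forward rate. Thus the natural conjecture $C_f=R_f^*$ is false. It fails on the Gaussian channel with BPSK and with QPSK, and on other channels $R_f^*$ can be near $0$ while $C_f$ is near $1$. On a binary erasure model our rates lie outside the whole single-letter region of \cite{lim}, with any field, shaping and time sharing. In the other direction, Theorem~4 gives converses which hold for every linear code. Theorem~5 uses them to find the optimal universal rate for the QPSK example of \cite{HN} at high SNR.

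Section~\ref{sec:problem} states the problem, and Section~\ref{sec:scheme} describes the codes. The general theorems are in Section~\ref{sec:rates} and are applied to specific channels in Section~\ref{sec:examples}. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

Boldface capitals denote matrices, and script capitals denote sets and subspaces. For a subspace $\cV$, the coset containing $x$ is written $x/\cV$, and $\spn{d}$ is the span of $d$. Cosets and linear maps are applied to a matrix column by column. Logarithms are binary unless written $\ln$, and $h_2$ is the binary entropy function.

\section{Problem Description}\label{sec:problem}

\subsection{Multiple Access Stage}
Put $m=2\ell$ and $\cX=\F^m$, and stack the levels of node A above those of node B. Given a binary linear code $\cC$ with length $N$, rate $R$ and generator matrix $\mathbf G$, the nodes send the $m\times N$ matrix
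\[
\bX=\mathbf U\mathbf G\oplus\mathbf\Lambda .
\]
The messages $\mathbf U$ and the coset matrix $\mathbf\Lambda$ are independent and uniform, and the relay knows $\mathbf\Lambda$. Each node therefore sends $\ell R$ bits per symbol. In \cite{HN}, a column $x=(x_A,x_B)$ produces the output
\begin{equation}\label{eq:gauss}
Y=h_A\mathcal M(x_A)+h_B\mathcal M(x_B)+Z,
\end{equation}
where $\mathcal M$ labels a constellation and $Z$ is Gaussian noise. We allow any memoryless channel $W(y|x)$, and write $\bY$ for the $N$ outputs.

The columns of $\bX$ are i.i.d.\ and uniform. Let $\bS$ be the matrix whose rows are the syndromes of the rows of $\bX$. It can be computed from $\mathbf\Lambda$. Given $(\bX,\bY)$, the matrix $\mathbf\Lambda$ is uniform among those with syndromes $\bS$. Hence, for estimating $\bX$, the relay's observation is equivalent to $(\bY,\bS)$.

\subsection{Adaptive Decoding at the Relay}
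The class $\cF$ of \cite{HN} consists of the maps $f(x)=\mathbf D_Ax_A\oplus\mathbf D_Bx_B$ with $\mathbf D_A,\mathbf D_B$ invertible. Unless we specify $f\in\cF$, the function $f$ may be any nonzero linear map on $\cX$. Write $\cK=\ker f$ and $\bX_f=f(\bX)$.

A rate $R$ is \emph{achievable} if there are linear codes of growing length and rate at least $R$ for which the relay recovers $\bX_f$ with error probability tending to zero. The \emph{capacity} $C_f$ is the supremum of such rates. For a set $\cH$ of channels, $C(\cH)$ is defined in the same way, except that the relay may choose $f\in\cF$ according to the channel and the error probability must vanish uniformly over $\cH$. Error probabilities are averaged over $\mathbf U$ and $\mathbf\Lambda$. For finitely many channels, a good fixed $\mathbf\Lambda$ then exists by averaging.

Let $X$ be uniform on $\cX$, let $Y$ be the resulting output, and let $X_f=f(X)$. For a subspace $\cV$ define
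\[
H(\cV)=H(X|Y,X/\cV),\qquad I(\cV)=\dim\cV-H(\cV).
\]
For any function $J$ on subspaces define
\begin{equation}\label{eq:rho}
\rho_\cK(J)=\max_{\cU\subseteq\cK}\ \min_{\cV\supsetneq\cU}\frac{J(\cV)-J(\cU)}{\dim\cV-\dim\cU},
\qquad
\rho_0(J)=\min_{\cV\ne0}\frac{J(\cV)}{\dim\cV}.
\end{equation}
Treating the $m$ levels as users with equal rates and uniform inputs, \cite[Theorem 1]{lim} gives the rate
\[
R_f^*=\rho_\cK(I).
\]
The term $\cU=0$ is the decode-and-forward rate $\RDF=\rho_0(I)$. The term $\cU=\cK$ is the compute-and-forward rate. For $f\in\cF$ it is at most $I(X_f;Y)/\ell$, and for $\ell\le2$ it is the rate in \cite[Theorem 1]{HN}. The case $\ell\ge3$ is discussed in Section~\ref{sec:correction}.

\section{Proposed Scheme}\label{sec:scheme}

\subsection{Multilevel Encoder}
We change only the choice of $\cC$. Fix an inner linear code $\cB$ of length $n$ and dimension $k$. Choose a linear bijection $v\mapsto(s,\tau)$ from $\F^n$ to $\F^{n-k}\times\F^k$ such that $s$ is the syndrome of $v$ for $\cB$. Split a word of length $N=nL$ into $L$ blocks, and concatenate their coordinates into row vectors $s^L$ and $\tau^L$. For binary matrices $\bP_1,\bP_2$ with $r_1,r_2$ columns, let
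\begin{equation}\label{eq:code}
\cC=\{v\in\F^{nL}:\ s^L\bP_1=0,\ \tau^L\bP_2=0\}.
\end{equation}
This is a linear code of rate at least $1-(r_1+r_2)/N$. All levels of both nodes use cosets of it, so every $f\in\cF$ remains available to the relay.

\subsection{Adaptive Decoding at the Relay}
The relay first recovers $s^L$ on all $m$ levels. It then recovers only certain linear combinations of the vectors $\tau^L$. Two quantities govern these steps. For a linear code $\cC$ of length $N$ and rate $R$, with syndrome matrix $\bS$, define
\[
H_\cC(\cV)=\tfrac1NH(\bX|\bY,\bS,\bX/\cV),
\]
and then
\[
I_\cC(\cV)=R\dim\cV-H_\cC(\cV),\qquad
\bar I_\cC(\cV)=\tfrac1NI(\bS;\bY|\bS/\cV).
\]
By the chain rule, $I_\cC(\cX)+\bar I_\cC(\cX)=I(\cX)$. The trivial code $\cC=\F$ has $I_\cC=I$ and $\bar I_\cC=0$.

\emph{Lemma 1:} Let $\eta=\frac1NH(\bX_f|\bY,\bS)$. Then
\begin{enumerate}
\item[(a)] $H_\cC$ is nondecreasing, and $H_\cC(\cV)\ge R\dim\cV-I(\cV)$;
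\item[(b)] $\eta=H_\cC(\cX)-H_\cC(\cK)$, and $\rho_\cK(I_\cC)\ge R-\eta$;
\item[(c)] $H_\cC(\cV)\le\eta$ whenever $\cV\cap\cK=0$.
\end{enumerate}

\begin{proof}
Enlarging $\cV$ removes conditioning. Given $\bX/\cV$, the matrix $\bS$ carries at most $N(1-R)\dim\cV$ bits, so $H_\cC(\cV)\ge H(\cV)-(1-R)\dim\cV$. This proves (a). The identity in (b) is the chain rule. It gives $H_\cC(\cV)-H_\cC(\cK)\le\eta$ for all $\cV\supseteq\cK$, and the inequality follows by taking $\cU=\cK$ in \eqref{eq:rho}. For (c), note that $\bX/\cV$ and $\bX_f$ together determine $\bX$.
\end{proof}

By Fano's inequality, $\eta\le mP_e+1/N$, where $P_e$ is the error probability. Thus $\eta\to0$ along every reliable sequence of codes. In particular,
\begin{equation}\label{eq:cut}
C_f\le I(\cV)/\dim\cV\qquad\text{if }\cV\ne0\text{ and }\cV\cap\cK=0.
\end{equation}

\section{Achievable Information Rates}\label{sec:rates}

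\subsection{Achievable Rate for a Given Function}

\emph{Theorem 1:} For every channel and every $f$,
\[
C_f=\sup_\cB R_f(\cB),\qquad R_f(\cB)=\rho_\cK(I_\cB)+\rho_0(\bar I_\cB),
\]
where $\cB$ ranges over all binary linear codes of finite length.

\begin{proof}
Appendix~\ref{app:ach} shows that the codes \eqref{eq:code} achieve every rate below $R_f(\cB)$. Conversely, Lemma~1(b) gives $R_f(\cC)\ge R-\eta$ for each code $\cC$ of a reliable sequence, and $\eta\to0$.
\end{proof}

The choice $\cB=\F$ gives $R_f^*$. Our main achievability result says when other choices do better. Let $\pi$ be the posterior law of $X$ given $Y$. For $d\in\cX$, and for a bit $B$ with side information $O$, define
\[
z_d=\E\sum_x\sqrt{\pi(x)\pi(x\oplus d)},\qquad
\lambda(B|O)=\E\big[\E[(-1)^B|O]^2\big].
\]

\emph{Theorem 2:} Let $f\in\cF$.
\begin{enumerate}
\item[(a)] Suppose that $I(\cV)/\dim\cV$ is minimized over $\cV\ne0$ only at $\cV=\cX$, and that
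\[
\max_{d\in\cK\setminus\{0\}}z_d>\max_{e\notin\cK}z_e .
\]
Then $C_f>\RDF$, whereas $R_g^*=\RDF$ for every $g\in\cF$.
\item[(b)] Suppose that $(I(\cV)-I(\cK))/(\dim\cV-\ell)$ is minimized over $\cV\supsetneq\cK$ only at $\cV=\cX$, and that
\[
\max_{\chi|_\cK\ne0}\lambda(\chi(X)|Y,X_f)>\max_{\chi\ne0}\lambda(\chi(X)|Y),
\]
where $\chi$ ranges over linear functionals on $\cX$. Then $C_f>I(X_f;Y)/\ell$.
\end{enumerate}

We will use the following standard bound several times. If a finite random variable $T$ has posterior $\nu$ given $O$, then for any function $g$,
\begin{equation}\label{eq:bhat}
H(g(T)|O)\le\log\Big(1+\E\sum_{(u,v):\,g(u)\ne g(v)}\sqrt{\nu(u)\nu(v)}\Big).
\end{equation}
To see this, bound Shannon entropy by R\'enyi entropy of order $1/2$, and use subadditivity of the square root and Jensen's inequality.

\begin{proof}[Proof of Theorem 2]
(a) The hypothesis gives $I(\cU)\ge I(\cX)\dim\cU/m$ for all $\cU$. Taking $\cV=\cX$ in \eqref{eq:rho} shows that $R_g^*\le I(\cX)/m=\RDF$, and the reverse inequality always holds.

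Let $\cB$ be spanned by one word of length $n$ and weight $w$. The entropies
\[
A_w=H(\bX|\bY,\bS),\qquad A'_w=H(\bX_f|\bY,\bS)
\]
for this code do not depend on $n$. By Lemma~1(b), $\rho_\cK(I_\cB)\ge(1-A'_w)/n$. Next,
\[
H(\bS|\bY,\bS/\cV)\le H(\bX/\cV\,|\,\bS/\cV)+H(\bX|\bY,\bX/\cV)=m-\dim\cV+nH(\cV),
\]
so $\bar I_\cB(\cV)\ge I(\cV)-m/n$. Also $\bar I_\cB(\cX)=I(\cX)-(m-A_w)/n$. For large $n$, the minimum defining $\rho_0(\bar I_\cB)$ is therefore attained at $\cX$, and
\begin{equation}\label{eq:gain}
R_f(\cB)\ge\RDF+\frac1n\Big(\frac{A_w}{m}-A'_w\Big).
\end{equation}
By \eqref{eq:bhat}, $A'_w\le\log(1+\sum_{e\notin\cK}z_e^w)$. To bound $A_w$, reveal the message vector modulo $\spn{d}$. One uniform bit $u$ remains. It is seen through $w$ independent pairs $(\Lambda,Y)$, with $\Lambda$ uniform and $Y\sim W(\cdot|\Lambda\oplus ud)$. This test is symmetric, so its Chernoff exponent is $-\log z_d$. The entropy of a bit is at least twice its minimum error probability, and Chernoff's theorem \cite{chernoff} gives $\liminf A_w^{1/w}\ge z_d$. Hence $A_w>mA'_w$ for large $w$, and \eqref{eq:gain} proves the claim.

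(b) Let $\cB$ have length $n$ and a single parity check, of weight $w$. Now $\bS$ is the sum of $w$ columns of $\bX$, and
\[
I_\cB(\cV)=I(\cV)-\delta(\cV)/n,\qquad
\delta(\cV)=\dim\cV-H(\bS|\bY,\bX/\cV)\in[0,m].
\]
Take $\cU=\cK$ in \eqref{eq:rho}. For large $n$ the inner minimum is attained at $\cX$, so
\[
\ell R_f(\cB)\ge I(X_f;Y)+(\delta(\cK)-\delta(\cX))/n .
\]
The conditional Fourier coefficients of $\bS$ are products of $w$ independent factors. Bounding Shannon entropy below by collision entropy and using Parseval's identity gives
\[
\delta(\cX)\le\log\Big(1+\sum_{\chi\ne0}\lambda(\chi(X)|Y)^w\Big).
\]
If $\chi|_\cK\ne0$, Pinsker's inequality gives
\[
\delta(\cK)\ge1-H(\chi(\bS)|\bY,\bX_f)\ge\frac{\lambda(\chi(X)|Y,X_f)^w}{2\ln2}.
\]
Thus $\delta(\cK)>\delta(\cX)$ for large $w$.
\end{proof}

\subsection{Universally Achievable Rate}
The matrices in \eqref{eq:code} can be chosen without reference to the channel. Consequently the set $\cH$, which is finite in \cite[Theorem 2]{HN}, can be arbitrary.

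\emph{Theorem 3:} For every nonempty set $\cH$ of channels,
\[
C(\cH)=\sup_\cB\Big[\inf_{W\in\cH}\max_{f\in\cF}\rho_{\ker f}(I_\cB)+\inf_{W\in\cH}\rho_0(\bar I_\cB)\Big]
\ \ge\ \inf_{W\in\cH}\max_{f\in\cF}R_f^* .
\]

\begin{proof}
The error bounds in Appendix~\ref{app:ach} are uniform over channels, which gives achievability. For the converse, take $\cB=\cC$ and apply Lemma~1(b) and Fano's inequality on each channel. The last inequality is the case $\cB=\F$.
\end{proof}

\subsection{Converse Results}
For a bit $B$ with side information $O$, and an independent Bernoulli$(q)$ bit $Q$, define
\[
F_{B|O}(q)=H(B\oplus Q|O)-h_2(q).
\]
For $d\ne0$, let $F_d$ be this function for $O=(Y,X/\spn{d})$ and $B=\chi(X)$, where $\chi(d)=1$. The choice of the functional $\chi$ does not matter, and $F_d(0)=H(\spn{d})$. Write $X_f^i$ for the $i$th bit of $X_f$.

\emph{Theorem 4:}
\begin{enumerate}
\item[(a)] Let $f\in\cF$. If $\cK$ has a basis $d_1,\dots,d_\ell$ such that $F_{X_f^i|Y}\le F_{d_i}$ on $[0,1]$ for every $i$, then $C_f\le I(X_f;Y)/\ell$.
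\item[(b)] If some $e\notin\cK$ satisfies $H(\spn{e})\ge\log(1+\sum_{d\in\cK\setminus\{0\}}z_d)$, then $C_f=R_f^*=\RDF$.
\item[(c)] Let $R_f^*<R<1$. With probability tending to one, a uniformly random linear code of dimension $\lfloor NR\rfloor$ has $\eta\ge R-R_f^*-o(1)$. Its error probability is then bounded away from zero under every decoder.
\end{enumerate}

The proof is in Appendix~\ref{app:conv}. Part (c) shows that any gain over $R_f^*$ has to come from the code. No better analysis of the random ensemble could produce one.

\section{Results for Specific Channels}\label{sec:examples}

\subsection{Results for QPSK}
The example of \cite{HN} is Gray labeled QPSK with $|h_A|=|h_B|$. After rotation and scaling it is
\[
Y=\sqrt\gamma\,\big[(-1)^{x_1}+j(-1)^{x_2}+e^{j\theta}\big((-1)^{x_3}+j(-1)^{x_4}\big)\big]+Z,
\]
where $Z$ has unit variance per real dimension and $\gamma$ is the SNR. Write $C(\theta)=\max_{f\in\cF}C_f$ and $R^*(\theta)=\max_{f\in\cF}R_f^*$. Replacing $\theta$ by $-\theta$ or $\theta+\pi/2$ amounts to an affine relabeling at each node, which permutes $\cF$. It therefore suffices to consider $0\le\theta\le\pi/4$.

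\emph{Theorem 5:} Fix $\epsilon>0$. For all sufficiently large $\gamma$ and all $\theta\in[0,\pi/4]$, the following hold with $t=\gamma(\sin\theta-\frac12)$.
\begin{enumerate}
\item[(a)] If $t\le-\epsilon$, then $C(\theta)=R^*(\theta)=\frac12I(X_A\oplus X_B;Y)$.
\item[(b)] If $\epsilon\le t\le\ln2-\epsilon$, then $C(\theta)>R^*(\theta)$.
\item[(c)] If $t\ge\ln\gamma$, then $C(\theta)=R^*(\theta)=\RDF$.
\item[(d)] If $\cH$ is the set of all phases, then $C(\cH)=\min_\theta R^*(\theta)$.
\end{enumerate}

The proof is in Appendix~\ref{app:qpsk}.

\subsection{Binary Inputs}
In the next three examples $\ell=1$, $f$ is the XOR, and $\cK=\spn{11}$.

\emph{BPSK with equal gains.} Let $Y=\sqrt\gamma((-1)^{x_A}+(-1)^{x_B})+Z$, with $Z$ a real standard Gaussian. Take $\gamma=5/4$. The Gaussian capacity bound and the inequality $h_2(p)\le2\sqrt{p(1-p)}$ give
\[
\tfrac12I(\cX)\le\tfrac14\log3.5<0.452,\qquad I(\cK)\ge\tfrac12(1-e^{-5/2})>0.458 .
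\]
The equal numbers $I(\spn{10})$ and $I(\spn{01})$ have sum $I(\cX)+I(X_A;X_B|Y)>I(\cX)$. Finally,
\[
z_{11}=\tfrac12(1+e^{-5/2})>0.541,\qquad z_{10}=z_{01}=e^{-5/8}<0.536 .
\]
Theorem~2(a) gives $C_f>R_f^*$.

In contrast, $C_f=I(X_f;Y)$ at every SNR for which $I(X_f;Y)\ge\frac12$. Indeed, $Y$ says nothing about $X_A$ when $X_f=1$, so $F_{11}(q)\ge\frac12(1-h_2(q))$. Theorem~4(a) then applies by \eqref{eq:sandwich} below.

\emph{An erasure model.} Suppose the relay sees $X_A$, $X_B$, $X_A\oplus X_B$ or nothing, with probabilities $a$, $b$, $s$ and $1-a-b-s$, and knows which case occurred. Then
\begin{equation}\label{eq:window}
C_f>R_f^*\quad\text{if and only if}\quad\max(a,b)<s<a+b .
\end{equation}
Here $I(\spn{10})=a+s$, $I(\spn{01})=b+s$, $I(\cK)=a+b$, $I(\cX)=a+b+s$ and $z_d=1-I(\spn{d})$. Theorem~2(a) applies in the stated range, and Theorem~4(a) applies when $s\ge a+b$. If $s\le b$, the erasure channel along $\cK$ is at least as good as the one along $\spn{10}$. Lemma~1 then gives $H_\cC(\cK)\le H_\cC(\spn{10})\le\eta$, so $H_\cC(\cX)\le2\eta$ and $C_f=\RDF$. The case $s\le a$ is symmetric.

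In the range \eqref{eq:window}, the pair $(C_f,C_f)$ lies outside the entire region of \cite[Corollary 1]{lim}. That region is a union of two kinds of sets. In the first kind, $R_A+R_B\le I(X_A,X_B;Y)\le a+b+s$. In the second kind, the inputs are functions of independent field elements $U_A,U_B$, and $R_i\le H(U_i)-H(V|Y)$ for a combination $V$ of them with nonzero coefficients. Since $H(U_A)=H(V|U_B)\le H(V|X_B)$, and likewise for $U_B$,
\begin{align*}
R_A+R_B&\le2I(V;Y)-I(V;X_A)-I(V;X_B)\\
&=2sI(V;X_A\oplus X_B)-(1-2a)I(V;X_A)-(1-2b)I(V;X_B).
\end{align*}
As $a,b<\frac12$, this is at most $2s<a+b+s$. The bound $R_A+R_B\le a+b+s$ survives time sharing, whereas $2C_f>a+b+s$.

For a numerical instance, take $a=b=3/11$ and $s=5/11$, so that $R_f^*=1/2$. Let $\cB$ be the repetition code of length three. Then $\rho_\cK(I_\cB)\ge(1-a^3-b^3)/3=1277/3993$. The values of $3993\,\bar I_\cB$ on $\cX$, on $\cK$ and on the other two lines are $1510$, $810$ and $1240$. Hence $C_f\ge(1277+755)/3993>0.5088$.

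\emph{Exceeding the compute-and-forward rate.} Let the relay see $X_f$ with probability $s$ and an erasure otherwise. Independently, let it see one of $X_A,X_B$, chosen by a fair coin which it knows, through a binary symmetric channel with crossover probability $p\in(0,\frac12)$. Assume $s\ge1-h_2(p)=I(\cK)$, so that $R_f^*=I(X_f;Y)=s$. With $u=(1-2p)^2$,
\[
\lambda(X_f|Y)=s,\qquad\lambda(X_A|Y)=\lambda(X_B|Y)=u(1+s)/2,\qquad\lambda(X_A|Y,X_f)=u .
\]
Theorem~2(b) gives $C_f>s$ if $s<u$, as happens for $p=0.1$ and $s=0.6$. Theorem~4(a) and \eqref{eq:sandwich} give $C_f=s$ if $s\ge u$. Thus each part of Theorem~2 is exact on one of the last two families.

\subsection{Size of the Gain}

\emph{Theorem 6:} For every $p\in(0,1)$ there are an $\ell$ and a discrete channel such that $R_g^*\le p$ for all $g\in\cF$, while $C_f\ge1-p$ for the XOR function $f$.

\begin{proof}
The relay sees $X_f^2,\dots,X_f^\ell$ without noise. Independently for each $i\le\ell$, with probability $p$ it also sees a fresh uniform bit $G_i$ together with $X_A^i\oplus G_iX_f^1$.

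Let $\cV$ be the subspace on which the last $\ell-1$ bits of $f$ vanish. Then $\cV\supset\cK$, $\dim\cV=\ell+1$ and $I(\cV)\le p\ell$. For $\cU\subseteq\cK$, the coset $X/\cU$ determines $X_f$ and leaves some $\dim\cU$ bits of $X_A$ independent and uniform. So $I(\cU)\ge p\dim\cU$, and \eqref{eq:rho} gives $R_f^*\le p$. If $\ker g\ne\cK$, then for some $i$ the vector $d$ which flips $x_A^i$ and $x_B^i$ lies outside $\ker g$. By \eqref{eq:cut}, $R_g^*\le I(\spn{d})=p$.

Now let $\cB$ be the even weight code of length $n>1/p$. The relay knows the parity of each row of $\bX$. If level $i$ is seen at all $n$ times, the relay learns a uniformly random linear equation in the first row of $\bX_f$. A given nonzero vector is annihilated by all these equations with probability $(1-p^n/2)^\ell$. Thus $\eta\le2^n(1-p^n/2)^\ell$, and $C_f\ge1-1/n-\eta\ge1-p$ for large $\ell$.
\end{proof}

\subsection{Comparison with the Original Bound}\label{sec:correction}
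The bound in \cite[Theorem 1]{HN} minimizes $I(X_f;Y|X_f/\mathcal P)/\dim\mathcal P$ over those subspaces $\mathcal P\subseteq\F^\ell$ which are spanned by vectors with disjoint supports. The term $\cU=\cK$ in \eqref{eq:rho} minimizes over all nonzero subspaces. For $\ell\ge3$, distinct nonzero error rows can be linearly dependent, and the additional subspaces are needed.

To see this, let $\ell=3$ and let $f$ be the XOR. In each parity class of labels, place three points in a tight cluster and the fourth by itself. Keep all eight points distinct and the four groups far apart. Use \eqref{eq:gauss} with $h_B=1$ and $|h_A|$ very large. In the limit, the relay learns exactly $X_A$ and the group of $X_B$.

In that limit, $H(X_f|Y,X_f/\mathcal P)=\frac34\log3$ for the even weight plane and for $\F^3$. It equals $\frac12$ for the even weight lines and for all other planes, and it vanishes for the other lines. The bound of \cite{HN} thus tends to $\frac12$. But \eqref{eq:cut}, applied to the even weight plane at node B, bounds $C_f$ by a quantity tending to $1-\frac38\log3<0.41$.

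\section{Concluding Remarks}\label{sec:conclusion}
The rate $R_f^*$ is the exact threshold of random linear codes in multilevel compute-and-forward. Other linear codes can exceed it, both where decode-and-forward and where compute-and-forward was the best known strategy. For QPSK at high SNR this happens only near $\theta=\pi/6$ and its symmetric images, and the universal rate over all phases cannot be improved.

Theorem~1 is a multi-letter formula, and we have no closed form for $C_f$ where it exceeds $R_f^*$. Theorem~5 leaves the ranges $|t|<\epsilon$ and $\ln2-\epsilon<t<\ln\gamma$ undecided. Our converses concern linear codes with random cosets, and we make no claim about nonlinear codes.

\appendices
\section{Proof of Achievability in Theorems 1 and 3}\label{app:ach}

\subsection{A Universal Hashing Lemma}
Let $T$ be a random $m\times k$ binary matrix with side information $O$, and put $G(\cV)=H(T|O,T/\cV)$. Let $T^L$ be the $m\times kL$ matrix formed from $L$ independent copies. The next lemma classifies errors by rank, as in \cite{lim}. It obtains universality by counting types, as in \cite{csiszar}, \cite{SF}.

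\emph{Lemma 2:} There is a constant $c=c(m,k)$ such that all but a fraction $1/L$ of the binary $kL\times r$ matrices $\bP$ have the following property. For every pair $(T,O)$ and every $\epsilon>0$, there is a list determined by $(O^L,T^L\bP)$ which misses $T^L$ with probability at most $c/(L\epsilon^2)$. Its expected number of other entries is at most
\begin{equation}\label{eq:list}
(L+1)^c\sum_{\cV\ne0}2^{L(G(\cV)+\epsilon)-r\dim\cV}.
\end{equation}

\begin{proof}
Permutations of the $L$ blocks divide the $m\times kL$ matrices $\bZ$ into $M\le(L+1)^{2^{mk}}$ orbits. The column space $\cV$ is constant on each orbit, and $\Pr(\bZ\bP=0)=2^{-r\dim\cV}$ for uniform $\bP$. By Markov's inequality, with probability at least $1-1/L$, every orbit has at most a fraction $LM2^{-r\dim\cV}$ of its members satisfying $\bZ\bP=0$. Fix such a $\bP$.

Call a matrix $\mathbf A$ typical if, for every $\cV$,
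\[
\Pr(T^L=\mathbf A\,|\,O^L,\ T^L/\cV=\mathbf A/\cV)\ge2^{-L(G(\cV)+\epsilon)} .
\]
List the typical matrices with $\mathbf A\bP=T^L\bP$. The second moment of $\log\Pr(T|O,T/\cV)$ is bounded in terms of $m$ and $k$ alone. Chebyshev's inequality therefore gives the stated probability of a miss.

Let $p(\bZ)$ be the probability that $T^L\oplus\bZ$ is typical. It is constant on orbits. At most $2^{L(G(\cV)+\epsilon)}$ typical matrices agree with $T^L$ modulo $\cV$, so the sum of $p(\bZ)$ over all $\bZ$ with column space $\cV$ obeys the same bound. Restricting each orbit to $\bZ\bP=0$ gives \eqref{eq:list}.
\end{proof}

\subsection{Analysis of Error Probability}
Fix $\cB$ and $\epsilon>0$. Suppose that on every channel considered, $\rho_0(\bar I_\cB)\ge\bar\rho$ and $\rho_\cK(I_\cB)\ge\rho$, where $\cK$ is the kernel of the function used on that channel. Put
\[
r_1=\lceil L(n-k-n\bar\rho+2\epsilon)\rceil,\qquad r_2=\lceil L(k-n\rho+2\epsilon)\rceil .
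\]
For $L>m$, choose $\bP_1,\bP_2$ which satisfy Lemma~2 for every number of rows up to $m$. The code \eqref{eq:code} has rate at least $\rho+\bar\rho-4\epsilon-o(1)$. Let $\bS$ and $\bT$ collect the coordinates $s$ and $\tau$ of the rows of one block, and let $\bY$ be the output of that block. From the cosets, the relay knows $\bS^L\bP_1$ and $\bT^L\bP_2$.

First apply Lemma~2 with $T=\bS$ and $O=\bY$. Here
\[
G(\cV)=(n-k)\dim\cV-n\bar I_\cB(\cV)\le(n-k-n\bar\rho)\dim\cV .
\]
Every exponent in \eqref{eq:list} is at most $-L\epsilon$, so the relay recovers $\bS^L$.

Next let $\cU\subseteq\cK$ attain the maximum in $\rho_\cK(I_\cB)$. Apply Lemma~2 in the space $\cX/\cU$, with $T=\bT/\cU$ and $O=(\bY,\bS)$. For $\cV\supsetneq\cU$,
\[
G(\cV/\cU)=n\big(H_\cB(\cV)-H_\cB(\cU)\big)\le(k-n\rho)\dim(\cV/\cU).
\]
The relay therefore recovers $\bT^L/\cU$. It now knows the transmitted matrix modulo $\cU$, and hence knows $\bX_f$. Both error bounds tend to zero as $L\to\infty$, and neither depends on the channel. \hfill$\square$

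\section{Proof of Theorem 4}\label{app:conv}

\subsection{Comparison of Binary Channels}
We use the expansion
\[
\varphi(u)=1-h_2\Big(\frac{1-u}2\Big)=\sum_{i\ge1}c_iu^{2i},\qquad c_i=\frac1{2i(2i-1)\ln2},\qquad\sum_ic_i=1 .
\]
With $u=1-2q$ and $M=\E[(-1)^B|O]$, we have $F_{B|O}(q)=\E[\varphi(u)-\varphi(uM)]$. Chebyshev's sum inequality gives $\varphi(uM)\ge\varphi(u)\varphi(M)$, and termwise comparison gives $\varphi(uM)\le M^2\varphi(u)$. Thus
\begin{equation}\label{eq:sandwich}
(1-\lambda(B|O))(1-h_2(q))\le F_{B|O}(q)\le H(B|O)(1-h_2(q)).
\end{equation}
Both are equalities for a uniform bit on an erasure channel. These bounds and the next lemma are standard information combining arguments; see \cite{RU}.

\emph{Lemma 3:} Let $\sigma$ be the syndrome map of a linear code $\cC$. If $F_{B|O}\le F_{B'|O'}$, then for i.i.d.\ copies of these pairs,
\[
H(\sigma(B^N)|O^N)\le H(\sigma(B'^N)|O'^N).
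\]

\begin{proof}
Let $\Gamma$ be an independent uniform codeword. For independent pairs $(B_i,O_i)$, not necessarily identically distributed,
\[
H(\sigma(B^N)|O^N)=H(B^N\oplus\Gamma|O^N)-\dim\cC .
\]
Expand the right side by the chain rule with coordinate $i$ last. The law of $(B_i,O_i)$ enters only through the last term. That term is $\E[h_2(q)+F_{B_i|O_i}(q)]$, where $q$ is the posterior probability of $\Gamma_i=1$ given $(B_j\oplus\Gamma_j,O_j)_{j\ne i}$. Replacing the pairs by copies of $(B',O')$ one at a time cannot decrease the entropy.
\end{proof}

The following inequality is due to Samorodnitsky \cite{sam1}, \cite{sam2}. We include a short proof.

\emph{Lemma 4:} Let $\mathcal T$ contain each coordinate independently with probability $\mu$, and let $\cC_{\mathcal T}$ be the subcode supported in $\mathcal T$. With $|v|$ denoting Hamming weight,
\[
\log\sum_{v\in\cC}(2^\mu-1)^{|v|}\le\E\dim\cC_{\mathcal T}.
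\]

\begin{proof}
Let $A=\sum_{v\in\cC}\prod_iy_i^{v_i}$. By the MacWilliams identity, $A\ge0$ on $[-1,1]^N$. Write $A=A_0+y_iA_1$. It follows that $0\le A_1\le A_0$ when the other variables lie in $[0,1]$. Concavity gives $1+(2^\mu-1)u\le(1+u)^\mu$ on $[0,1]$. Taking $u=A_1/A_0$,
\[
\log A|_{y_i=2^\mu-1}\le(1-\mu)\log A|_{y_i=0}+\mu\log A|_{y_i=1}.
\]
Apply this to each coordinate in turn.
\end{proof}

\subsection{Proof of the Three Bounds}
(a) Choose functionals $\chi_i$ dual to the basis $d_1,\dots,d_\ell$. The coset $\bX/\spn{d_i}$ determines $\bX_f$ and every $\chi_j(\bX)$ with $j\ne i$. The chain rule and Lemma~3 give
\[
H(\bS|\bY,\bX_f)\ge\sum_iH(\chi_i(\bS)|\bY,\bX/\spn{d_i})\ge\sum_iH(f^i(\bS)|\bY)\ge H(f(\bS)|\bY),
\]
where $f^i$ is the $i$th component of $f$. Also $H(\bS|\bY)\le H(f(\bS)|\bY)+\ell N(1-R)$. Therefore
\[
N\big(H(X_f|Y)-\eta\big)=I(\bX_f;\bS|\bY)\le\ell N(1-R),
\]
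that is, $\ell R\le I(X_f;Y)+\eta$.

(b) Put $\mu=H(\spn{e})$ and $\zeta=\sum_{d\in\cK\setminus\{0\}}z_d$, so that $\zeta\le2^\mu-1$. Let $(B,O)$ be the pair defining $F_e$. By \eqref{eq:sandwich} and Lemma~3, its syndrome entropy is at most that of an erasure channel with erasure probability $\mu$, which is $N\mu-\E\dim\cC_{\mathcal T}$. With Lemma~1(c),
\[
\E\dim\cC_{\mathcal T}\le N\mu-H(\sigma(B^N)|O^N)=NH_\cC(\spn{e})\le N\eta .
\]
Given $(Y,X_f)$, each bit of $X$ has Bhattacharyya parameter at most $\zeta$. By \eqref{eq:bhat}, each row of $\bX$ has entropy at most $\log\sum_{v\in\cC}\zeta^{|v|}$ given $\bY$, $\bX_f$ and its own syndrome. By Lemma~4 this is at most $N\eta$. Hence $H_\cC(\cK)\le m\eta$ and $H_\cC(\cX)\le(m+1)\eta$. Lemma~1(a) now gives $C_f\le\RDF$, and $\RDF\le R_f^*\le C_f$ always holds.

(c) A uniform parity check matrix has full rank with probability tending to one, and it then defines a uniform code. Let $D(\cV)=R\dim\cV-I(\cV)$, and let $\cU$ maximize $D$ over the subspaces of $\cK$. Apply Lemma~2 with $k=1$, $L=N$, $T=X$ and $O=(Y,X_f)$. Then $G(\cV)=H(\cV\cap\cK)$, so
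\[
G(\cV)-(1-R)\dim\cV\le D(\cV\cap\cK)\le D(\cU).
\]
The entropy $NH_\cC(\cK)$ is at most $1+mN\Pr(\text{miss})$ plus the logarithm of one plus \eqref{eq:list}. Taking $\epsilon=N^{-1/4}$ and using $D(\cU)\ge0$ gives $H_\cC(\cK)\le D(\cU)+o(1)$. This use of a list follows \cite{sen}.

By \eqref{eq:rho}, some $\cV\supsetneq\cU$ has $I(\cV)-I(\cU)\le R_f^*\dim(\cV/\cU)$, and so $D(\cV)\ge D(\cU)+R-R_f^*$. By Lemma~1(a), $H_\cC(\cX)\ge D(\cV)-o(1)$. Subtracting the two bounds gives $\eta\ge R-R_f^*-o(1)$. \hfill$\square$

\section{Proof of Theorem 5}\label{app:qpsk}
All asymptotic statements are for $\gamma\to\infty$, uniformly over the stated range of $\theta$. Let $f$ be the XOR, so that $\cK=\{0000,1010,0101,1111\}$.

\subsection{Distances and Symmetries}
Write $4\gamma\xi_d$ for the squared distance between the noiseless outputs for $X$ and $X\oplus d$. Direct calculation gives the following values, which are equally likely within each row.
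\[
\begin{array}{c|c}
d&\xi_d\\ \hline
\text{weight one}&1\\
1100,\ 0011&2\\
1010,\ 0101&2\pm2\cos\theta\\
1001,\ 0110&2\pm2\sin\theta\\
\text{weight three}&3\pm2\cos\theta\pm2\sin\theta\\
1111&4\pm4\cos\theta,\quad4\pm4\sin\theta
\end{array}
\]
Put $\alpha=2-2\cos\theta$ and $\beta=3-2\cos\theta-2\sin\theta$. Then $t=\gamma(\alpha-\beta)/2$, and $\beta$ decreases from $1$ to $3-2\sqrt2$ on $[0,\pi/4]$.

The isometries $y\mapsto jy$ and $y\mapsto e^{j\theta}\bar y$ act on the labels by affine maps. Their linear parts are the coordinate permutations $(12)(34)$ and $(13)(24)$, which generate a group $\mathcal G$ of order four.

Let $\Phi_q(x)$ be $F_{B|O}(q)$ for a uniform bit sent as $\pm\sqrt x$ in unit Gaussian noise. Then
\[
F_d(q)=\E\,\Phi_q(\gamma\xi_d),\qquad z_d=\E\,e^{-\gamma\xi_d/2}.
\]

\emph{Lemma 5:}
\begin{enumerate}
\item[(a)] For every $q$, the function $e^{x/2}\Phi_q(x)$ is nonincreasing.
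\item[(b)] As $x\to\infty$, $\Phi_0(x)\sim c\,x^{-1/2}e^{-x/2}$ for a constant $c>0$.
\item[(c)] On any channel, $F_{\chi(X)|Y}\le\sum_{e:\chi(e)=1}F_e$ for every functional $\chi$.
\end{enumerate}

\begin{proof}
Let $G$ be standard normal, and put $b_i=c_i(1-2q)^{2i}$. The output density is $e^{-x/2}\cosh(\sqrt xy)$ times the standard normal density, and the posterior mean of the sign is $\tanh(\sqrt xy)$. Hence
\[
e^{x/2}\Phi_q(x)=\E\,g\big(\tanh^2(\sqrt xG)\big),\qquad g(u)=\frac{\sum_ib_i(1-u^i)}{\sqrt{1-u}} .
\]
The coefficient of $u^{i-1}$ in $\sqrt{1-u}\,g'(u)$ is $\frac12\sum_{k\ge i}b_k-ib_i$. It is nonpositive, because $\sum_{k\ge i}\frac1{2k(2k-1)}\le\frac1{2i-1}$. So $g$ is nonincreasing, which proves (a). For $q=0$, the function $g(\tanh^2v)$ is positive and integrable in $v$. The substitution $v=\sqrt xG$ and dominated convergence give (b).

For (c), let
\[
\Psi(u,v)=(u+v)\Big[h_2\Big(\frac{qu+(1-q)v}{u+v}\Big)-h_2(q)\Big].
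\]
This function is concave and vanishes on both axes, so it is subadditive in each argument. Thus
\[
\Psi\Big(\sum_{\chi(x)=0}\pi(x),\sum_{\chi(x)=1}\pi(x)\Big)\le\sum_{\chi(e)=1}\ \sum_{\chi(x)=0}\Psi(\pi(x),\pi(x\oplus e)).
\]
Taking expectations proves (c).
\end{proof}

In particular, for a constant $c'>0$,
\begin{equation}\label{eq:wt3}
H(\spn{1110})\ge\tfrac14\Phi_0(\gamma\beta)\ge c'\gamma^{-1/2}e^{-\gamma\beta/2}.
\end{equation}

\subsection{The Range $t\le-\epsilon$}
Here $\theta<\pi/6$, $\alpha<\beta$ and $\alpha<1/3$. Eight vectors $e$ have $e_1\oplus e_3=1$. Two of them have weight three and take the value $\xi_e=\beta$ with probability $1/4$ each. All the other listed values for these eight vectors are at least $1$. By Lemma~5,
\[
F_{X_f^1|Y}(q)\le\tfrac12\Phi_q(\gamma\beta)+8\Phi_q(\gamma)
\le\big(\tfrac12e^{t}+8e^{-\gamma/3}\big)\Phi_q(\gamma\alpha)
\le\tfrac12\Phi_q(\gamma\alpha)\le F_{1010}(q).
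\]
By symmetry, $F_{X_f^2|Y}\le F_{0101}$. Theorem~4(a) gives $C_f\le\frac12I(X_f;Y)$.

The term $\cU=\cK$ in \eqref{eq:rho} attains this rate provided that $H(X_f|Y,B)\le\frac12H(X_f|Y)$ for each of $B=X_f^1$, $X_f^2$ and $X_f^1\oplus X_f^2$. The first two cases hold because, by symmetry, $H(X_f^1|Y)=H(X_f^2|Y)\ge\frac12H(X_f|Y)$. In the third case, \eqref{eq:bhat} gives
\[
H(X_f|Y,B)\le\log(1+z_{1100}+z_{0011}+z_{1001}+z_{0110})=O(e^{-\gamma(1-\sin\theta)}).
\]
Since $2-2\sin\theta\ge\beta+0.7$, this is negligible compared with $H(X_f|Y)\ge H(\spn{1110})$, by \eqref{eq:wt3}.

Finally, if $g\in\cF$ has $\ker g\ne\cK$, then $\ker g$ misses $1010$ or $0101$. By \eqref{eq:cut} and the comparison above at $q=0$,
\[
C_g\le1-H(\spn{1010})\le1-H(X_f^1|Y)\le\tfrac12I(X_f;Y).
\]
This proves (a).

\subsection{The Range $\epsilon\le t\le\ln2-\epsilon$}
We verify the hypotheses of Theorem~2(a). Now $\beta<\alpha$, both tend to $2-\sqrt3$, and every other value in the table is at least $2\alpha$. Put $\kappa=e^t/2\in[\frac12e^\epsilon,e^{-\epsilon}]$ and $\omega=H(\spn{1010})$. Assign mass $\kappa_d=1$ to $1010$ and $0101$, mass $\kappa_d=\kappa$ to the vectors of weight three, and mass $0$ to the rest. By Lemma~5(b), for $d\ne0$,
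\[
z_d=(\kappa_d+o(1))z_{1010},\qquad H(\spn{d})=(\kappa_d+o(1))\omega .
\]
The condition on the $z_d$ follows. It remains to show that $H(\cV)/\dim\cV$ is maximized only at $\cX$.

Let $L_d=W(Y|X\oplus d)/W(Y|X)$, so that $H(\cV)=\E\log(1+\sum_{d\in\cV\setminus\{0\}}L_d)$. We have
\[
0\le\sum_d\log(1+L_d)-\log\Big(1+\sum_dL_d\Big)\le\sum_{d\ne d'}\log(1+\min(L_d,L_{d'}))\le3\sum_{d\ne d'}(L_dL_{d'})^{1/3}.
\]
The geometric mean of three unit Gaussian densities with centers $p_0,p_1,p_2$ has integral $\exp(-\frac1{18}\sum_{i<k}|p_i-p_k|^2)$. All squared distances here are at least $4\gamma\beta$. So $\E(L_dL_{d'})^{1/3}\le e^{-2\gamma\beta/3}=o(\omega)$, and
\[
H(\cV)=\Big(\sum_{d\in\cV}\kappa_d+o(1)\Big)\omega .
\]
All of the mass lies in the complementary planes
\[
\cV_1=\{0,1010,0111,1101\},\qquad\cV_2=\{0,0101,1011,1110\}.
\]
Each has mass $\kappa+\frac12$ per dimension, as does $\cX$, while a line has mass at most $1$. Also $\dim(\cV\cap\cV_1)+\dim(\cV\cap\cV_2)\le\dim\cV$. Hence every $\cV$ other than $0,\cV_1,\cV_2,\cX$ has mass at most $(\kappa+\frac12)\dim\cV-(\kappa-\frac12)$, and cannot be a maximizer.

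The two planes are exchanged by $(12)(34)$, so $H(\cV_1)=H(\cV_2)$. Moreover,
\[
H(\cX)-H(\cV_1)-H(\cV_2)=I(X/\cV_1;X/\cV_2|Y).
\]
If this were zero, $\ln\pi(x)$ would almost surely be a function of $x/\cV_1$ plus a function of $x/\cV_2$. Its Fourier coefficient at the character $(-1)^{x_1}$, which is nontrivial on both planes, would then vanish. But that coefficient is $\sqrt\gamma\,\mathrm{Re}\,Y$. Therefore $H(\cV_i)/2<H(\cX)/4$, and (b) follows.

\subsection{The Range $t\ge\ln\gamma$}
Suppose a sequence of codes lets the relay decode $g\in\cF$. The relay can apply one of the isometries to $\bY$ and the corresponding affine map to $\mathbf\Lambda$. This produces an instance of the same problem with the message rows permuted. The relay can therefore decode $g\circ\sigma$ for every $\sigma\in\mathcal G$.

The common kernel of these four maps is a proper $\mathcal G$-invariant subspace. It contains no vector of odd weight, since the orbit of such a vector spans $\cX$. Hence the relay can decode $p(x)=x_1\oplus x_2\oplus x_3\oplus x_4$, and $C_g\le C_p$.

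Every nonzero $d$ of even weight has $\xi_d\ge\alpha$. Thus
\[
\sum_{d\in\ker p\setminus\{0\}}z_d\le7e^{-\gamma\alpha/2}\le7\gamma^{-1}e^{-\gamma\beta/2}.
\]
By \eqref{eq:wt3}, Theorem~4(b) applies to $p$ with $e=1110$. So $\RDF\le R_g^*\le C_g\le C_p=\RDF$, which proves (c).

\subsection{The Universal Rate}
If $t<\ln\gamma$, then $\beta\ge2-\sqrt3-o(1)>1/4$, and $\xi_e\ge\beta$ for all $e\notin\cK$. By Lemma~1(b) for the trivial code and \eqref{eq:bhat},
\[
1-R^*(\theta)\le H(X_f|Y)=O(e^{-\gamma/8}).
\]
At $\theta=\pi/4$, part (c) and \eqref{eq:wt3} give $1-R^*(\theta)\ge c'\gamma^{-1/2}e^{-0.086\gamma}$, which is larger. The continuous function $R^*$ therefore attains its minimum at a phase $\theta_0$ covered by (c). By Theorem~3,
\[
R^*(\theta_0)\le C(\cH)\le C(\theta_0)=R^*(\theta_0).
\]
This proves (d). \hfill$\square$

\end{document}
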